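\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Wh}{Wh}
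\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Finite $W$-algebras and the Whittaker functor]
{Finite $W$-algebras and the Whittaker functor:\\
a short proof of a theorem of Brundan and Kleshchev}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brundan and Kleshchev showed that the Whittaker functor takes each irreducible
module in a parabolic category $\cO$ for $\gl_N$ either to zero or to an
irreducible module over a finite $W$-algebra. They identified the result, and
proved that every finite dimensional irreducible module is obtained. We give a
short proof of this theorem for all pyramids and all central characters. It
consists of a trace computation, a density argument and a count of tableaux,
and it does not use the Kazhdan--Lusztig conjecture.
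\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Finite $W$-algebras go back to Kostant \cite{Ko} and Lynch \cite{Ly}, and were
defined for arbitrary nilpotent orbits by Premet \cite{P}. In type $A$, their
finite dimensional representations were worked out by Brundan and Kleshchev in
the memoir \cite{BK}. The main theorem there (Theorem~E, whose general form is
in \S8.5) constructs every finite dimensional irreducible module from an
irreducible module in a parabolic category $\cO$. Our aim is to prove that
theorem by elementary means.

We need some notation to state it. The ground field $\F$ is algebraically closed
of characteristic $0$. For $a,b\in\F$, write $a\ge b$ if
$a-b\in\N=\{0,1,2,\dots\}$. A \emph{coset} always means a coset of $\Z$ in $\F$.
Fix a \emph{pyramid} $\pi$. This is a diagram of $N$ boxes, made of columns
standing on a common base, whose heights $q_1,\dots,q_l$ first weakly increase
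and then weakly decrease. Choose $n\ge\max q_j$ and label the rows $1,\dots,n$
from the top, row $n$ being the base. The row lengths are
$p_1\le\dots\le p_n$. Label the boxes $1,\dots,N$, reading down the columns from
left to right, so that box $i$ has coordinates $\row(i)$ and $\col(i)$.

Let $\g=\gl_N$. Let $\p$, $\h$ and $\m$ be the subalgebras spanned by the matrix
units $e_{i,j}$ with $\col(i)\le\col(j)$, $\col(i)=\col(j)$ and
$\col(i)>\col(j)$, respectively. Let $\chi$ be the character of $\m$ that is $1$
on $e_{i,j}$ if box $i$ is the right-hand neighbour of box $j$, and $0$ on all
other matrix units. Write $I_\chi$ for its kernel in $U(\m)$. Let $\bar\eta$ be
the automorphism of $U(\p)$ with
$\bar\eta(e_{i,j})=e_{i,j}+\delta_{i,j}(n-q_1-\dots-q_{\col(j)})$. The
\emph{finite $W$-algebra} of $\pi$ is
\begin{equation}\label{Wdef}
W=\{w\in U(\p)\mid[\bar\eta(w),x]\in I_\chi U(\g)\text{ for all }x\in\m\}.
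\end{equation}
It has generators $D_i^{(r)}$, $E_i^{(r)}$, $F_i^{(r)}$, recalled in
\S\ref{ssgen}. We put $D_i(u)=1+\sum_{r>0}D_i^{(r)}u^{-r}$.

A \emph{$\pi$-tableau} $A$ is a filling of $\pi$ by elements of $\F$. Its
entries, listed in the order of the boxes, form a word $\gamma(A)\in\F^N$, and
their multiset is the \emph{content} of $A$. Let $\Col(\pi)$ be the set of
tableaux whose columns increase strictly upwards. Let $\Row(\pi)$ be the set of
tableaux modulo permutations within rows, and let $\Dom(\pi)$ be the image of
$\Col(\pi)$ in $\Row(\pi)$. A non-zero vector $v$ in a $W$-module is a
\emph{highest weight vector of type} $B\in\Row(\pi)$ if all $E_i^{(r)}$ kill it
and
\begin{equation}\label{type}
u^{p_i}D_i(u)v=\prod_{a\text{ in row }i\text{ of }B}(u+a+i-1)\,v
\qquad(i=1,\dots,n).
\end{equation}
The irreducible module containing such a vector is denoted $L(B)$.

\begin{TheoremA}[Classification]
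The modules $L(B)$ with $B\in\Dom(\pi)$ are exactly the finite dimensional
irreducible $W$-modules.
\end{TheoremA}

This is \cite[Theorem C]{BK}. The difficult point is that a finite dimensional
$L(B)$ must have $B\in\Dom(\pi)$. Brundan and Kleshchev, following Tarasov
\cite{T}, obtain this by factorizing every irreducible highest weight module for
a two-row pyramid as a tensor product. For the unshifted Yangian of
$\mathfrak{sl}_2$, Gradov and Ilin \cite{GI} have recently given a proof by
direct calculation with the relations. In \S\ref{sstrace} we instead take the
trace of a commutator $[E,F]$. The trace of a commutator is a familiar
obstruction to the existence of finite dimensional modules; compare
\cite[\S6]{He}. The point here is to take it on a subspace cut out by a
half-line of spectral parameters. Each half-line then yields one of the
inequalities that define $\Dom(\pi)$.

For $\alpha\in\F^N$, let $L(\alpha)$ be the irreducible $\g$-module with a
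highest weight vector on which $e_{j,j}$ acts as $\alpha_j+j-1$. Let $\cO(\pi)$
be the parabolic category $\cO$ attached to $\p$. Its irreducible objects are
the modules $K(A)=L(\gamma(A))$ for $A\in\Col(\pi)$, and we write $N(A)$ for the
parabolic Verma module covering $K(A)$. The \emph{Whittaker functor} sends
$M\in\cO(\pi)$ to
\[
\V(M)=M/I_\chi M,
\]
with $W$ acting through $\bar\eta$. Given $A\in\Col(\pi)$, apply Schensted's row
insertion to $\gamma(A)$, separately in each coset, building upwards from the
base. If row $i$ receives $p_i$ entries altogether for each $i$, then $A$ is
called \emph{standard}, and the outcome is an element $R(A)\in\Dom(\pi)$. For
left-justified $\pi$ these are the usual standard tableaux, and $R(A)$ is just
the row class of $A$; see Remark~\ref{left}. Here is the main theorem of
\cite{BK}.

\begin{TheoremB}[Images of irreducible modules]
For every $A\in\Col(\pi)$,
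\[
\V(K(A))\cong
\begin{cases}
L(R(A))&\text{if $A$ is standard,}\\
0&\text{if not.}
\end{cases}
\]
Each finite dimensional irreducible $W$-module is isomorphic to some $\V(K(A))$.
\end{TheoremB}

The proof in \cite{BK} uses Gelfand--Tsetlin characters of Verma modules, a
cyclicity theorem modelled on Chari \cite{Ch}, and a calculation showing that
translation commutes with duality. It also needs the
$\mathfrak{sl}_2$-categorifications of Chuang and Rouquier \cite{CR}, dual
canonical bases and the Kazhdan--Lusztig conjecture. Losev later found
approaches that apply beyond type $A$. In \cite{Lo1} he identifies category
$\cO$ for $W$ with a category of Whittaker modules studied by Mili\v ci\'c and
Soergel \cite{MS} and by Backelin \cite{Ba}. In \cite{Lo2} he constructs a
generalization of $\V$ and computes it on irreducible modules with integral
central character. Both papers rest on his decomposition theorem for completed
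quantized algebras, and the second also uses Harish-Chandra bimodules and cells.
The recent extension of the character formulae to superalgebras by Cheng and
Wang \cite{CW} builds on \cite{BK} and \cite{Lo1}.

Our proof of Theorem B has two steps after Theorem A. The first is to show that
$\V(K(A))$ is irreducible or zero. We replace $\V(M)$ by a submodule $\Gamma(M)$
of the full dual $M^*$, as in \cite{Ko,Ly,Ba}. Any non-zero submodule of
$\Gamma(K(A))$ separates the points of $K(A)$. This property survives
translation to a semisimple block, where it forces the submodule to be
everything. Theorem A and a count of tableaux show that no composition factor is
lost by all such translations. The semisimple blocks in question are the ones
used by Irving \cite{Ir}, and by Brundan and Kleshchev in their later paper
\cite{BK2}.

The second step is to find the highest weight. We attach integers $\sigma_{k,r}$
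to a module by asking how singular its translates can be. For $L(B)$ they
determine $B$. For $K(A)$ they are bounded by the corresponding numbers for the
insertion tableau, thanks to a lemma of Duflo \cite{Du} and Greene's theorem
\cite{Gr}. A finite count turns these inequalities into equalities. The link
between annihilators and Schensted insertion is due to Joseph \cite{Jo}. We need
only a weak form of it, which we prove.

No result of \cite{BK} is used. Apart from textbook facts about category $\cO$
and tableaux \cite{Di,Hu,Fu}, we quote only the following: the generators of $W$
from \cite{BK1}, the equivalence of its left- and right-handed definitions,
Skryabin's theorem, the Artin--Rees property and Greene's theorem. Each is
stated where it is needed. The multiplicity formula and the cyclicity theorem of
\cite{BK} come out as corollaries in \S\ref{ssmain}.

\section{Finite $W$-algebras}

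This section collects the background on tableaux, on the generators of $W$ and
on the functor $\V$.

\subsection{Tableaux}
Let $\lambda$ be the partition $(p_n,\dots,p_1)$, so that
\begin{equation}\label{lam}
\lambda_1+\dots+\lambda_r=\sum_{j=1}^l\min(r,q_j).
\end{equation}
A \emph{family} is a collection $P=(P_c)$ of semistandard tableaux indexed by
the cosets, almost all empty, with $P_c$ filled from $c$. We draw the longest
row at the bottom, so entries increase weakly to the right and strictly upwards.
The \emph{shape} of $P$ is the sum of the shapes of the $P_c$. For $k\in\F$ and
$r\ge1$, put
\[
s_{k,r}(P)=\#\{\text{entries $\le k$ in the bottom $r$ rows of }P\}.
\]
These numbers determine $P$. Merging rows at the same level embeds the set of
families of shape $\lambda$ into $\Row(\pi)$.

\begin{Lemma}\label{dom}
The following are equivalent for $B\in\Row(\pi)$:
\begin{enumerate}
\item[(i)] $B\in\Dom(\pi)$;
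\item[(ii)] for all $i<n$ and $k\in\F$, the number of entries $\le k$ in row $i$
is at most the number of entries $<k$ in row $i+1$;
\item[(iii)] $B$ comes from a family of shape $\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
To get (ii) from (i), match each entry of a column strict representative with
the entry beneath it. Given (ii), the $j$th smallest entry of row $i$ in a given
coset is larger than the $j$th smallest entry of row $i+1$ in that coset. So
sorting gives (iii). Given (iii), the columns of the family have heights
$q_1,\dots,q_l$ in some order, so they can be assembled into an element of
$\Col(\pi)$.
\end{proof}

From now on we identify $\Dom(\pi)$ with the set of families of shape $\lambda$.
For $\alpha\in\F^N$, let $P(\alpha)$ be the family of insertion tableaux of the
subwords of $\alpha$ lying in the various cosets. Thus $A\in\Col(\pi)$ is
standard if $P(\gamma(A))$ has shape $\lambda$, and then $R(A)=P(\gamma(A))$.

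Each column of $A\in\Col(\pi)$ lies in a single coset. For a tuple of cosets
$\bc=(c_1,\dots,c_l)$, let $\Col_\bc$ consist of the $A$ whose $j$th column lies
in $c_j$ for all $j$. Let $\Std_\bc$ be the set of its standard elements, and
let $\Dom_\bc$ be its image in $\Dom(\pi)$. A family $P$ lies in $\Dom_\bc$
exactly when the column heights of each $P_c$ are the $q_j$ with $c_j=c$.

\begin{Lemma}\label{ins}
For $A\in\Col(\pi)$, the bottom $r$ rows of $P(\gamma(A))$ contain at most
$\lambda_1+\dots+\lambda_r$ entries. The map $R$ is an injection
$\Std_\bc\to\Dom_\bc$.
\end{Lemma}

\begin{proof}
When a strictly decreasing word is inserted, each new box lies in a higher row
than the one before \cite[\S1.1]{Fu}. So column $j$ of $A$ creates at most
$\min(r,q_j)$ boxes in the bottom $r$ rows, and the bound follows from
\eqref{lam}. If $A$ is standard, equality holds for all $r$ and $j$. Hence the
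$t$th letter of each column creates a box in the $t$th row from the bottom. This
shows that $R(A)\in\Dom_\bc$, and that the recording tableaux depend only on
$\bc$. Since a word is determined by its insertion and recording tableaux,
$R(A)$ determines $A$.
\end{proof}

\begin{Remark}\label{left}
Suppose that $q_1\ge\dots\ge q_l$, and that no entry of $A\in\Col_\bc$ is larger
than an entry further right in the same row. Then the columns of $A$ in each
coset form a semistandard tableau, whose column word inserts to itself. So $A$
is standard and $R(A)$ is its row class. Every element of $\Dom_\bc$ has a
representative of this kind, so by Lemma~\ref{ins} there are no other standard
tableaux. Thus Theorem B includes \cite[Theorem E]{BK} as stated there.
\end{Remark}

\subsection{Generators}\label{ssgen}
Formula \eqref{Wdef} is the right-handed form of the definition in
\cite[\S3.2]{BK}. The two forms agree by the general result
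\cite[Corollary 2.9]{BGK}; this is needed even to define $\V$.

By \cite[Theorem 10.1, Corollary 6.3 and (9.6)]{BK1}, the algebra $W$ is
generated by elements $D_i^{(r)}$ $(1\le i\le n,\ r>0)$, $E_i^{(r)}$
$(1\le i<n,\ r>d_i^+)$ and $F_i^{(r)}$ $(1\le i<n,\ r>d_i^-)$, where
$d_i^\pm\in\N$ and $d_i^++d_i^-=p_{i+1}-p_i$. We normalize them as in
\cite[\S3.3]{BK}, and use only the following properties.

\begin{enumerate}
\item[(W1)] The $D_i^{(r)}$ commute. For the adjoint action of
$D_1^{(1)},\dots,D_n^{(1)}$, the elements $E_i^{(r)}$ and $F_i^{(r)}$ have
weights $\varepsilon_i-\varepsilon_{i+1}$ and $\varepsilon_{i+1}-\varepsilon_i$.
\item[(W2)] The commutator $[E_i^{(r)},F_i^{(s)}]$ is the coefficient of
$u^{1-r-s}$ in the series $-D_i(u)^{-1}D_{i+1}(u)$, and
\[
[D_j(u),F_i^{(s)}]=(\delta_{j,i+1}-\delta_{j,i})
\sum_{t\ge0}u^{-t-1}F_i^{(s+t)}D_j(u).
\]
\item[(W3)] The algebra $W$ is spanned by products $xdy$, where $x$ is a
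monomial in the $F$'s, $y$ is a monomial in the $E$'s, and $d$ is a monomial in
the $D_i^{(r)}$ with $r\le p_i$.
\item[(W4)] Let $\xi:U(\p)\to U(\h)$ be the natural projection. Write
$e^j_{\rho,\rho'}$ for the matrix unit attached to the boxes in rows
$\rho,\rho'$ of column $j$. Then
\[
\xi(D_i^{(r)})=\sum(-1)^{\#\{0<t<r\,\mid\,\rho_t<i\}}\,
e^{j_1}_{\rho_0,\rho_1}e^{j_2}_{\rho_1,\rho_2}\cdots e^{j_r}_{\rho_{r-1},\rho_r}.
\]
The sum is over all choices with $\rho_0=\rho_r=i$ such that, for $0<t<r$, we
have $j_t<j_{t+1}$ if $\rho_t\ge i$ and $j_t\ge j_{t+1}$ if $\rho_t<i$.
\end{enumerate}

Weights of $W$-modules are taken with respect to the $D_i^{(1)}$ and ordered by
dominance. By (W3), a module generated by a highest weight vector has a one
dimensional top weight space, hence a unique irreducible quotient. It follows as
usual that $L(B)$ is determined by $B$ and determines $B$. Its existence will
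follow from Lemma~\ref{hw}.

\subsection{Skryabin's theorem}
Consider the right $\g$-modules $X$ in which every vector is killed by a power
of $I_\chi$. For such $X$, the space $\Wh(X)=\{x\in X\mid xI_\chi=0\}$ is a
right $W$-module through $\bar\eta$. Skryabin's theorem says that $\Wh$ is an
equivalence from the category of these $X$ to the category of right $W$-modules.
See the appendix to \cite{P}, and \cite{Go} for general good gradings; the
antipode converts the left-handed statements there into this one.

Let $\cC$ be the Serre subcategory on which $\Wh(X)$ is finite dimensional. Then
$X\mapsto\Wh(X)^*$ is an anti-equivalence from $\cC$ to the category of finite
dimensional left $W$-modules. If $L(B)$ is finite dimensional, we write $X(B)$
for the corresponding object of $\cC$.

The full dual of a left $\g$-module is a right $\g$-module. For $M\in\cO(\pi)$,
put
\[
\Gamma(M)=\{f\in M^*\mid f(I_\chi^kM)=0\text{ for some }k\}.
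\]
The next lemma is classical; see \cite{Ko,Ly,Ba}.

\begin{Lemma}\label{gamma}
The assignment $\Gamma$ is an exact contravariant functor $\cO(\pi)\to\cC$, and
$\Wh(\Gamma(M))=\V(M)^*$. For any finite dimensional $\g$-module $Q$, we have
$\Gamma(M\otimes Q)=\Gamma(M)\otimes Q^*$ inside $M^*\otimes Q^*$.
\end{Lemma}

\begin{proof}
For an $\m$-module $Y$, let $Y_\chi$ be the space of vectors killed by some
power of $I_\chi$. If $Q$ is a finite dimensional module on which $\m$ acts
nilpotently, then $Y_\chi\otimes Q\subseteq(Y\otimes Q)_\chi$. Applying this to
$Y\otimes Q$ and the contragredient of $Q$, and then contracting, gives the
opposite inclusion. This proves the last assertion. Applied to the action map
$M^*\otimes\g\to M^*$, it also shows that $\Gamma(M)$ is a $\g$-submodule.

Clearly $\Wh(\Gamma(M))=(M/I_\chi M)^*$. This is finite dimensional because $M$
is finitely generated over $U(\m)$.

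For exactness, we must extend a given $f\in\Gamma(M')$ from a submodule $M'$ to
$M$. Say $f$ kills $I_\chi^jM'$. Up to an automorphism, $I_\chi$ is the
augmentation ideal of the nilpotent Lie algebra $\m$, so it has the Artin--Rees
property \cite[\S4.2]{MR}: there is $k$ with
$I_\chi^kM\cap M'\subseteq I_\chi^jM'$. Hence $f$ extends to a functional on $M$
that kills $I_\chi^kM$.
\end{proof}

In \cite[\S8.5]{BK}, the functor $\V$ is defined using duals restricted with
respect to the toral subalgebra spanned by the $D_i^{(1)}$. This gives the same
functor on $\cO(\pi)$, because that subalgebra normalizes $I_\chi$ and
$M/I_\chi M$ is finite dimensional.

For $A\in\Col(\pi)$ with $\gamma(A)=(a_1,\dots,a_N)$, put $V(A)=\V(N(A))$. The
module $N(A)$ is freely generated over $U(\m)$ by an irreducible $\h$-module,
and $j=q_1+\dots+q_{\col(j)}+\row(j)-n$. So $V(A)$ is the pull-back through
$\xi$ of the finite dimensional irreducible $\h$-module with highest weight
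\begin{equation}\label{hwt}
e_{j,j}\mapsto a_j+\row(j)-1\qquad(j=1,\dots,N).
\end{equation}

\section{Highest weight theory}

In this section we prove Theorem A.

\subsection{Highest weight vectors}

\begin{Lemma}\label{hw}
Let $A$ be any $\pi$-tableau, with $\gamma(A)=(a_1,\dots,a_N)$ and row class
$B$. Let $M$ be an $\h$-module generated by a highest weight vector $v_+$ of
weight \eqref{hwt}, viewed as a $W$-module through $\xi$. Then $v_+$ is a
highest weight vector of type $B$. It spans its weight space, and all other
weights of $M$ are lower.
\end{Lemma}

\begin{proof}
Since $\xi(D_i^{(1)})=\sum_je^j_{i,i}$, the lowering operators of $\h$ strictly
lower weights. This gives the last assertion, and shows that all $E_i^{(r)}$
kill $v_+$.

Take a monomial in (W4) that has an off-diagonal factor. Let $j$ be the smallest
column containing such a factor, and let $e^{j}_{\rho_{t-1},\rho_t}$ be the last
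off-diagonal factor in that column. We claim that $\rho_{t-1}<\rho_t$. Suppose
instead that $\rho_{t-1}>\rho_t$. If $\rho_t<i$, there is a later off-diagonal
factor, since $\rho_r=i$, and the next one lies in a column $\le j$. If
$\rho_t\ge i$, then $\rho_{t-1}>i=\rho_0$, so there is an earlier off-diagonal
factor, and the previous one lies in a column $<j$. Both cases contradict our
choice, which proves the claim. As different columns commute, the monomial kills
$v_+$.

The remaining terms are $e^{j_1}_{i,i}\cdots e^{j_r}_{i,i}$ with
$j_1<\dots<j_r$. So $D_i^{(r)}$ acts on $v_+$ as the $r$th elementary symmetric
function of the numbers $a+i-1$, for $a$ in row $i$. This is \eqref{type}.
\end{proof}

\begin{Lemma}\label{some}
Every finite dimensional irreducible $W$-module is isomorphic to $L(B)$ for some
$B\in\Row(\pi)$.
\end{Lemma}

\begin{proof}
Choose a common eigenvector $v$ of the $D_i^{(r)}$ of maximal weight. It is
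killed by all $E_i^{(r)}$. Choose $B$ so that \eqref{type} gives the correct
eigenvalues of the $D_i^{(r)}$ with $r\le p_i$. By (W1) and (W3), every element
of $W$ of weight zero is congruent to a polynomial in these $D_i^{(r)}$, modulo
the left ideal generated by the $E$'s. So it acts on $v$ by the same scalar as
on the vector $v_+$ of Lemma~\ref{hw}, taken in a Verma module for $\h$. Hence
$v$ has type $B$.
\end{proof}

\subsection{The trace argument}\label{sstrace}

\begin{Theorem}\label{fd}
The module $L(B)$ is finite dimensional if and only if $B\in\Dom(\pi)$.
\end{Theorem}

\begin{proof}
If $B$ has a representative $A\in\Col(\pi)$, then $L(B)$ is a subquotient of
$V(A)$ by Lemma~\ref{hw}, so it is finite dimensional.

Conversely, suppose that $S=L(B)$ is finite dimensional, with highest weight
vector $v$. We fix $i<n$ and $k\in\F$, and verify Lemma~\ref{dom}(ii). Put
\[
E=E_i^{(d_i^++1)},\qquad G(u)=u^{p_{i+1}-p_i}D_i(u)^{-1}D_{i+1}(u).
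\]
Define a linear map $\Phi:\F[z]\to\End S$ by $\Phi(z^t)=F_i^{(d_i^-+1+t)}$. We
expand rational functions in powers of $u^{-1}$, and write $\Res$ for the
coefficient of $u^{-1}$. By (W2),
\begin{gather*}
D_i(u)\Phi(f)=\Phi\Big(f\,\frac{u-z-1}{u-z}\Big)D_i(u),\\
D_{i+1}(u)\Phi(f)=\Phi\Big(f\,\frac{u-z+1}{u-z}\Big)D_{i+1}(u).
\end{gather*}
Together with the first part of (W2), this gives
\begin{align}
G(u)\Phi(f)&=\Phi\Big(f\,\frac{u-z+1}{u-z-1}\Big)G(u),\label{GF}\\
[E,\Phi(f)]&=-\Res f(u)G(u).\label{EF}
\end{align}
Also $G(u)v=g(u)v$, where
\[
g(u)=\prod_{b\text{ in row }i+1}(u+b+i)\Big/\prod_{a\text{ in row }i}(u+a+i-1).
\]
Let $\Omega=(1-i-k)+\N$. The root $1-i-a$ lies in $\Omega$ exactly when
$a\le k$, and the root $-i-b$ lies in $\Omega$ exactly when $b<k$. So we must
show that $g$ has at least as many zeros as poles in $\Omega$, counted with
multiplicity.

If $\Phi(f)=0$, then \eqref{GF} gives $\Phi(zf)=0$. So $\ker\Phi$ is an ideal,
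non-zero because $\dim S<\infty$. Write its generator as $\varphi_0\varphi_1$,
where the roots of $\varphi_0$ lie in $\Omega$ and those of $\varphi_1$ do not.
Let $S'$ be the span of the vectors
\[
\Phi(f_1)\cdots\Phi(f_t)v\qquad(t\ge0,\ f_1,\dots,f_t\in(\varphi_1)).
\]
It is stable under $\Phi(f)$ for $f\in(\varphi_1)$. It is stable under the
coefficients of $G(u)$ by \eqref{GF}, and then under $E$ by \eqref{EF}.

The space $S'$ is a sum of quotients of the tensor powers of
$(\varphi_1)/(\varphi_0\varphi_1)$, a space on which $z$ has all its eigenvalues
in $\Omega$. So, by \eqref{GF}, $G(u)$ acts on $S'$ by a triangular matrix whose
diagonal entries have the form
\[
g(u)\prod_j\frac{u-\zeta_j+1}{u-\zeta_j-1}\qquad(\zeta_j\in\Omega).
\]
Its trace is therefore $g(u)\tau(u)$, where $\tau$ is a rational function with
all its poles in $\Omega$ and $\tau(\infty)=\dim S'\ne0$. Such a function has
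equally many zeros and poles in $\F$, so it has at least as many poles as zeros
in $\Omega$.

Now take the trace of \eqref{EF} on $S'$. It gives $\Res fg\tau=0$ for all
$f\in(\varphi_1)$, which means that $\varphi_1g\tau$ is a polynomial. Hence
$g\tau$ has no poles in $\Omega$. Therefore $g$ has at least as many zeros as
poles there.
\end{proof}

Lemma~\ref{some} and Theorem~\ref{fd} prove Theorem A. They also show that every
irreducible object $X(B)$ of $\cC$ is a subquotient of $\Gamma(N(A))$, for any
representative $A\in\Col(\pi)$ of $B$.

\section{Translation functors}

In this section we show that $\V(K(A))$ is irreducible or zero. We label the
central character of $L(\alpha)$ by the multiset of entries of $\alpha$, and
write $\pr_\theta$ for the projection onto the generalized central character
$\theta$. Thus the central characters of $K(A)$ and $X(B)$ are the contents of
$A$ and $B$.

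\subsection{Grothendieck groups}
Let $V$ be the natural $\g$-module, and let $a\in\F$. If $M\in\cO$ has
generalized central character $\theta$, let $f_aM$ be the summand of
$M\otimes V$ whose central character is $\theta$ with one $a$ replaced by $a+1$.
Let $e_aM$ be the summand of the tensor product of $M$ with the contragredient
of $V$ whose central character is $\theta$ with one $a+1$ replaced by $a$. These
are zero if the replacement is impossible.

We define $e_a$ and $f_a$ on $\cC$ in the same way, using the dual right
modules. Tensoring preserves $\cC$, by Lemma~\ref{gamma} and the last sentence
of the previous section. All these functors are exact, and by Lemma~\ref{gamma}
they commute with $\Gamma$.

Take any standard Levi subalgebra of $\g$. Its parabolic Verma modules are
labelled by words cut into strictly decreasing blocks, which we again call
\emph{columns}. The tensor identity and Pieri's rule give the following
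well-known fact.
\begin{enumerate}
\item[(T)] Applying $e_a$ to a parabolic Verma module gives a module filtered by
parabolic Verma modules, one for each way of replacing an entry $a+1$ by $a$
that keeps the columns strictly decreasing. The same holds for $f_a$, replacing
$a$ by $a+1$.
\end{enumerate}

An \emph{alphabet} is a finite set $\Lambda\subset\F$ whose intersection
$\Lambda_c$ with each coset $c$ is an interval. Every finite subset of $\F$ lies
in one. Fix an alphabet, and use a subscript $\Lambda$ to restrict to tableaux
or central characters with entries in $\Lambda$. Let
$\mathfrak a=\bigoplus_c\gl(\Lambda_c)$, taken over $\mathbb C$, and write
$[\,\cdot\,]$ for complexified Grothendieck groups. Call $A\in\Col_\Lambda(\pi)$
a \emph{ground tableau} if each column is an initial segment of some
$\Lambda_c$, and call its content a \emph{ground content}.

\begin{Lemma}\label{groth}
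The space $[\cC_\Lambda]$ is a semisimple $\mathfrak a$-module, in which the
Chevalley generators act by $e_a$ and $f_a$ $(a,a+1\in\Lambda)$, and the weight
of $[X(B)]$ is the content of $B$. Moreover:
\begin{enumerate}
\item[(i)] every highest weight of $[\cC_\Lambda]$ is a ground content;
\item[(ii)] for $k\in\Lambda$ and $\Lambda_{\le k}=\{a\in\Lambda\mid a\le k\}$,
the dimension of the $\gl(\Lambda_{\le k})$-isotypic component of highest weight
$\mu$ is the number of $B\in\Dom_\Lambda(\pi)$ whose entries $\le k$ form a
tableau of shape $\mu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Send $[N(A)]$ to the tensor product of the wedge products of the columns of $A$.
By (T), this identifies $[\cO_\Lambda(\pi)]$ with the $\mathfrak a$-module
\[
\bigoplus_{\bc}\ {\textstyle\bigwedge^{q_1}}(\mathbb C\Lambda_{c_1})
\otimes\dots\otimes{\textstyle\bigwedge^{q_l}}(\mathbb C\Lambda_{c_l}),
\]
as in \cite{BFK}. If $A$ represents $B$, then by Lemma~\ref{hw} the class
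$[V(A)]$ is $[L(B)]$ plus classes of irreducible modules with lower highest
weights. By Theorem A and induction on weights, the map
$[\cO_\Lambda(\pi)]\to[\cC_\Lambda]$ induced by $\Gamma$ is surjective. It
preserves central characters and commutes with $e_a$ and $f_a$. So
$[\cC_\Lambda]$ is a quotient of the displayed semisimple module.

Its character is the generating function of the families of shape $\lambda$ with
entries in $\Lambda$. This is the sum, over all decompositions
$\lambda=\sum_c\lambda^{(c)}$ into partitions, of the products of the Schur
polynomials of the $\lambda^{(c)}$ in the variables $\Lambda_c$. The highest
weight of such a product is the content of a family all of whose columns are
initial segments. This gives (i). In a family, the subtableau of entries $\le k$
may be replaced by any semistandard tableau of the same shape filled from
$\Lambda_{\le k}$. This gives (ii).
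\end{proof}

\subsection{Submodules}
Let $\cO_\bc$ be the full subcategory of $\cO(\pi)$ on which the eigenvalues of
each $e_{j,j}$ lie in $c_{\col(j)}$. It contains $N(A)$ for $A\in\Col_\bc$, its
irreducible objects are the corresponding $K(A)$, and it is stable under all
$e_a$.

\begin{Lemma}\label{ground}
Let $M\in\cO_\bc$ be non-zero, and suppose that its generalized central
character is a ground content. Then $M$ is a direct sum of copies of a single
module $N(A)$, and $\dim V(A)=1$.
\end{Lemma}

\begin{proof}
For $A\in\Col_\Lambda(\pi)$, count the entries that are among the $r$ smallest
elements of their $\Lambda_c$. There are at most $\sum_j\min(r,q_j)$ of them,
with equality for all $r$ exactly when $A$ is a ground tableau. The count
depends only on the content. So the only $A\in\Col_\bc$ with the given content
is the ground tableau with these column cosets.

Hence $N(A)=K(A)$, and this is the only composition factor of $M$. The first
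claim follows because irreducible modules have no self-extensions in $\cO$. The
second holds because the weight \eqref{hwt} is constant on each column.
\end{proof}

For $X\subseteq M^*$, write $X^\perp$ for the space of vectors of $M$ killed by
all of $X$.

\begin{Theorem}\label{dense}
If $M\in\cO_\bc$ and $X$ is a submodule of $\Gamma(M)$, then
$X=\Gamma(M/X^\perp)$. In particular, $\V(K(A))$ is irreducible or zero for
every $A\in\Col(\pi)$.
\end{Theorem}

\begin{proof}
Replacing $M$ by $M/X^\perp$, we may assume that $X^\perp=0$. Suppose that
$Y=\Gamma(M)/X$ is non-zero. Choose an alphabet containing the central
characters of $M$, and a composition factor $X(B)$ of $Y$. Let $T$ be a longest
composite of functors $e_a$ $(a,a+1\in\Lambda)$ with $T[X(B)]\ne0$. Then
$T[X(B)]$ is a highest weight vector. By Lemma~\ref{groth}(i), its weight
$\theta$ is a ground content, and $\pr_\theta TY\ne0$. So
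\[
X'=\pr_\theta TX\text{ is a proper submodule of }\Gamma(M'),
\qquad\text{where }M'=\pr_\theta TM.
\]

The condition $X^\perp=0$ is preserved when $M$ and $X$ are tensored with a
finite dimensional module and its dual. It is also preserved by projection to a
central character, since different central characters pair to zero. Hence
$(X')^\perp=0$ in $M'$.

On the other hand, Lemma~\ref{ground} gives $M'\cong N(A)\otimes\F^d$, where
$\Gamma(N(A))$ is irreducible with endomorphism algebra $\F$. So
$X'=\Gamma(N(A))\otimes H$ for a proper subspace $H$ of $(\F^d)^*$. Then
$(X')^\perp$ contains $N(A)\otimes H^\perp\ne0$, a contradiction.

Finally, if $M$ is irreducible and $X\ne0$, then $X^\perp=0$, and so
$X=\Gamma(M)$.
\end{proof}

\section{Irreducible modules}

It remains to decide when $\V(K(A))$ is non-zero and to find its highest weight.
We fix an alphabet $\Lambda$ containing all the entries under consideration.

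\subsection{A numerical invariant}
Let $k\in\Lambda$ and $r\ge1$. Call the $r$ smallest elements of
$\Lambda_{\le k}$ \emph{small} (all of them, if there are fewer than $r$). Let
$M$ be a non-zero module in $\cO$ or $\cC$ with a generalized central character.
Let $T$ run over all composites, possibly empty, of the functors $e_a$ with
$a\in\Lambda$ and $a<k$. Define $\sigma_{k,r}(M)$ to be the largest number of
small entries in the central character of a non-zero $TM$.

\begin{Lemma}\label{sigma}
\begin{enumerate}
\item[(i)] The number $\sigma_{k,r}$ does not increase on passing to a non-zero
subquotient of $M$, or of $\Gamma(M)$ when $M\in\cO(\pi)$.
\item[(ii)] If $M,M'\in\cO$ have the same generalized central character and
$\Ann M\subseteq\Ann M'$, then $\sigma_{k,r}(M')\le\sigma_{k,r}(M)$.
\item[(iii)] If $M$ is a parabolic Verma module for any standard Levi
subalgebra, whose columns contain $m_1,m_2,\dots$ entries $\le k$, then
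$\sigma_{k,r}(M)\le\sum_j\min(r,m_j)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) holds because $T$ is exact and commutes with $\Gamma$.

For (ii), note that $\Ann(M\otimes Q)$ is the preimage under comultiplication of
$\Ann M\otimes U(\g)+U(\g)\otimes\Ann Q$. Also, a single central element acts as
$\pr_\theta$ on any two given modules in $\cO$. So
$\Ann TM\subseteq\Ann TM'$, and $TM=0$ implies $TM'=0$.

For (iii), the replacements in (T) do not change the numbers $m_j$. Since the
entries of a column are distinct, at most $\min(r,m_j)$ of them are small.
\end{proof}

\begin{Lemma}\label{lower}
For $B\in\Dom_\Lambda(\pi)$, we have $\sigma_{k,r}(X(B))=s_{k,r}(B)$.
\end{Lemma}

\begin{proof}
Let $A\in\Col(\pi)$ represent $B$. The entries $\le k$ lie at the bottoms of
their columns, so the bound in Lemma~\ref{sigma}(iii) for $N(A)$ equals
$s_{k,r}(B)$. As $X(B)$ is a subquotient of $\Gamma(N(A))$, we get
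$\sigma_{k,r}(X(B))\le s_{k,r}(B)$.

Now fix $s\in\N$. Let $H_s$ be the sum of the $\gl(\Lambda_{\le k})$-isotypic
components of $[\cC_\Lambda]$ whose highest weights $\mu$ satisfy
$\mu_1+\dots+\mu_r\le s$. If $[X(B)]$ has a non-zero component of type $\mu$,
then some $T$ sends that component to a highest weight vector of weight $\mu$.
Hence $\sigma_{k,r}(X(B))\ge\mu_1+\dots+\mu_r$. So $\sigma_{k,r}(X(B))\le s$
implies $[X(B)]\in H_s$. These classes are linearly independent, so
Lemma~\ref{groth}(ii) gives
\[
\#\{B\mid\sigma_{k,r}(X(B))\le s\}\le\dim H_s=\#\{B\mid s_{k,r}(B)\le s\}.
\]
By the first paragraph, the set on the right is contained in the set on the
left. So the two sets coincide for every $s$.
\end{proof}

\subsection{Annihilators}
The next lemma is due to Duflo \cite{Du}. We include the short proof.

\begin{Lemma}\label{duflo}
Let $\beta\in\F^N$ be obtained from $\alpha$ by interchanging the entries in
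places $j$ and $j+1$. If $\beta_j\not>\beta_{j+1}$, then
$\Ann L(\beta)\subseteq\Ann L(\alpha)$.
\end{Lemma}

\begin{proof}
Write $\g=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u^+$, where
$\mathfrak l$ is spanned by the diagonal matrices, $e_{j,j+1}$ and $e_{j+1,j}$.
Let $\varphi:U(\g)\to U(\mathfrak l)$ be the projection along
$\mathfrak u^-U(\g)+U(\g)\mathfrak u^+$. We have
$L(\alpha)=L_0(\alpha)\oplus\mathfrak u^-L(\alpha)$, where $L_0(\alpha)$ is the
irreducible $\mathfrak l$-module generated by the highest weight vector. For
$y\in U(\g)$ and $v\in L_0(\alpha)$, the first component of $yv$ is
$\varphi(y)v$. Since $L(\alpha)$ is irreducible, it follows that
\[
\Ann L(\alpha)=\{x\in U(\g)\mid
\varphi(U(\g)\,x\,U(\g))\subseteq\Ann L_0(\alpha)\}.
\]
The same holds for $\beta$, so it suffices to show that
$\Ann L_0(\beta)\subseteq\Ann L_0(\alpha)$. By hypothesis $L_0(\beta)$ is a
Verma module for $\mathfrak l$. Its annihilator is therefore generated by the
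kernel of its central character \cite[Theorem 8.4.3]{Di}, and $L_0(\alpha)$ has
the same central character.
\end{proof}

We also need Greene's theorem \cite{Gr}. It says that if a word has insertion
tableau of shape $\mu$, with conjugate partition $\mu'$, then
$\mu'_1+\dots+\mu'_t$ is the largest total length of $t$ disjoint strictly
decreasing subsequences of the word.

\begin{Lemma}\label{upper}
For $\alpha\in\Lambda^N$, we have
$\sigma_{k,r}(L(\alpha))\le s_{k,r}(P(\alpha))$.
\end{Lemma}

\begin{proof}
The entries $\le k$ of $P(\alpha)$ form the insertion tableau of the subword of
letters $\le k$. Let $\mu$ be its shape, and put $t=\mu_r$. By Greene's theorem,
there is a set $C$ of $\mu'_1+\dots+\mu'_t$ places that carries $t$ disjoint
strictly decreasing subsequences of letters $\le k$.

Partially order the places $1,\dots,N$ by declaring $i\prec j$ if $i<j$ and
$\alpha_i\le\alpha_j$. Then $C$ is a union of $t$ antichains. Let
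$\hgt(j)\in\{0,\dots,t\}$ be the largest size of a chain in
$\{i\in C\mid i\preceq j\}$. If $i\prec j$, then $\hgt(i)\le\hgt(j)$, and the
inequality is strict when $j\in C$. List the places in order of increasing
height. Among places of equal height, put those of $C$ first, and otherwise keep
the original order. This list is a linear extension of $\prec$. Let $\beta$ be
the corresponding rearrangement of $\alpha$.

We can pass from $\alpha$ to $\beta$ by adjacent interchanges, each of which
moves a place $j$ in front of a place $i<j$ with $i\not\prec j$. For such a pair
$\alpha_j\not>\alpha_i$. So Lemma~\ref{duflo} gives
$\Ann L(\beta)\subseteq\Ann L(\alpha)$.

For $h=1,\dots,t$, the places of $C$ of height $h$ form an antichain, and their
letters lie in one coset. They therefore give a consecutive strictly decreasing
block of $\beta$. Hence $L(\beta)$ is a quotient of the parabolic Verma module
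whose columns are these blocks and the remaining single letters. By
Lemma~\ref{sigma},
\[
\sigma_{k,r}(L(\alpha))\le rt+(|\mu|-|C|)
=\sum_{j\le t}r+\sum_{j>t}\mu'_j=\mu_1+\dots+\mu_r.
\]
The last equality holds because $\mu'_j\ge r$ exactly when $j\le t$. The right
hand side is $s_{k,r}(P(\alpha))$.
\end{proof}

\subsection{The main theorem}\label{ssmain}

\begin{proof}[Proof of Theorem B]
Let $A\in\Col(\pi)$, and suppose that $\V(K(A))\ne0$. By Theorem~\ref{dense} and
Theorem A, we have $\V(K(A))\cong L(B)$ for some $B\in\Dom(\pi)$ with the same
content as $A$. Lemmas~\ref{lower}, \ref{sigma}(i) and \ref{upper} give
\begin{equation}\label{ineq}
s_{k,r}(B)=\sigma_{k,r}(X(B))\le\sigma_{k,r}(K(A))\le s_{k,r}(P(\gamma(A)))
\end{equation}
for all $k\in\Lambda$ and $r\ge1$. Sum this over the maximal elements $k$ of
$\Lambda$. We find that the bottom $r$ rows of $P(\gamma(A))$ contain at least
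$\lambda_1+\dots+\lambda_r$ entries. By Lemma~\ref{ins}, equality holds for all
$r$, so $A$ is standard. This proves that $\V(K(A))=0$ when $A$ is not standard.

Now fix $\bc$ and a content, and let $\mathcal D$ be the finite set of elements
of $\Dom_\bc$ with that content. Each $B\in\mathcal D$ has a representative
$A\in\Col_\bc$, and $L(B)$ is a composition factor of $\V(N(A))$. By exactness
and Theorem~\ref{dense}, there is $A_B\in\Col_\bc$ with
\[
\V(K(A_B))\cong L(B).
\]
This already proves the last assertion of the theorem.

The tableaux $A_B$ are distinct, and they are standard by the first paragraph.
By Lemma~\ref{ins}, the map $B\mapsto R(A_B)$ is an injection from $\mathcal D$
to itself, hence a permutation. By \eqref{ineq}, it weakly increases every
$s_{k,r}$. Summing over $\mathcal D$ shows that it preserves every $s_{k,r}$. So
$R(A_B)=B$ for all $B\in\mathcal D$.

Finally, let $A\in\Std_\bc$ have the given content, and put $B=R(A)$. Then
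$R(A_B)=R(A)$, so $A_B=A$ by Lemma~\ref{ins}. Hence $\V(K(A))\cong L(R(A))$.
\end{proof}

\begin{Corollary}
For $A\in\Col_\bc$ and $A'\in\Std_\bc$, we have
\[
[V(A):L(R(A'))]=[N(A):K(A')].
\]
\end{Corollary}

\begin{proof}
Apply $\V$ to a composition series of $N(A)$, and use Theorem B and the
injectivity of $R$ on $\Std_\bc$.
\end{proof}

Evaluating the right hand side by the Kazhdan--Lusztig conjecture gives the
multiplicity formula of \cite[\S8.5]{BK}. We also recover
\cite[Theorem D]{BK}, which was an ingredient of the original proof.

\begin{Corollary}
If $A$ is standard, then $V(A)$ has a unique maximal submodule, with quotient
$L(R(A))$. If in addition $\pi$ is left-justified, then $V(A)$ is generated by
its highest weight vector $v_+$.
\end{Corollary}

\begin{proof}
Let $X$ be a non-zero submodule of $\Gamma(N(A))$. By Theorem~\ref{dense},
$X=\Gamma(N(A)/X^\perp)$. Since $X^\perp$ is a proper submodule, $X$ contains
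$\Gamma(K(A))\cong X(R(A))$. So $\Gamma(N(A))$ has irreducible socle $X(R(A))$,
which is the first claim. If $\pi$ is left-justified, then $R(A)$ is the row
class of $A$. By Lemma~\ref{hw}, $v_+$ then has non-zero image in $L(R(A))$, so
it generates $V(A)$.
\end{proof}

\end{document}
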